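\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,slashed}
\usepackage{microtype}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\slashed D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\title[A short existence proof for coupled Dirac-harmonic maps]
{A short existence proof for coupled Dirac-harmonic maps from tori to surfaces}
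\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a closed Riemannian spin torus and a nonflat closed oriented
surface of positive genus, Jost and Zhu showed that every nontrivial
homotopy class of maps contains coupled Dirac-harmonic maps of
arbitrarily large energy, with nowhere-zero spinors and with rank two
on an open set. We give a short proof of this theorem. Like them, we
minimize energy under two constraints on the pullback connection.
We do so in a conformal coordinate in which, for every target genus,
the competitors are a fixed linear map plus a periodic function.
Variations are then affine, and one Stokes identity gives both the
independence of the constraints and the rank statement. Harmonic
minimizers are excluded by an explicit formula for their differential,
the maximum principle, and a homotopy through secants.
\end{abstract}
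\maketitle

\section{Introduction}\label{sec:intro}

We give a short proof that coupled Dirac-harmonic maps from a spin
torus to a nonflat surface of positive genus exist in every
nontrivial homotopy class. Following Chen--Jost--Li--Wang \cite{CJLW},
a map $\phi:(M,g)\to(N,h)$ and a section $\Psi$ of
$\Sigma M\otimes_\R\phi^*TN$ form a \emph{Dirac-harmonic pair} if
\begin{equation}\label{eq:DH}
 \tau(\phi)=\cR(\phi,\Psi),\qquad \D^\phi\Psi=0,
\end{equation}
where $\tau$ is the tension field and $\cR$ is the curvature force
\eqref{eq:force}. The pair is \emph{coupled} if
$\tau(\phi)\not\equiv0$.

The solutions obtained from index theory \cite{AG} have harmonic map
components, and for surface targets certain genera and degrees admit
no coupled solutions \cite{Yang,CJSZ}. Coupled examples were found on
noncompact surfaces in \cite{JMZ} and on closed products in
\cite{Bekesi}. For arbitrary spin tori, Jost--Zhu first constructed
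coupled maps that factor through curves \cite{JZcurves}. They then
proved the following result \cite[Theorem~1.1]{JZ}, in which
$E_g(\phi)=\frac12\int_M|d\phi|^2$ and $K$ is the Gauss curvature
of $h$.

\begin{theorem}[Jost--Zhu]\label{thm:main}
Let $M$ be a two-dimensional torus with an arbitrary metric $g$ and
spin structure. Let $(N,h)$ be a closed oriented surface of positive
genus with $K\not\equiv0$, and let $\mathfrak f\in[M,N]$ be a class
that is not null-homotopic. Then there are smooth Dirac-harmonic
pairs $(\phi_n,\Psi_n)$ with
\[
 [\phi_n]=\mathfrak f,\qquad \tau(\phi_n)\not\equiv0,\qquad
 E_g(\phi_n)\longrightarrow\infty .
\]
The spinors $\Psi_n$ have no zeros, and each $\phi_n$ satisfies
$\rank d\phi_n=2$ and $K\circ\phi_n\ne0$ on some nonempty open set.
\end{theorem}

The existence criterion \cite[Corollary~1.2]{JZ} follows by combining
this theorem with \cite{JZcurves,CJSZ}. We do not repeat that
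deduction.

We keep the plan of \cite{JZ}. One prescribes the mean value $\eta$
of the pullback connection form, minimizes energy, and encodes the
Lagrange multiplier in an explicit spinor. The use of a half-period
for classes of degree zero, and the comparison of a minimal surface
with its vertical translates, also come from that paper.
The simplifications are the following.

\emph{One model for all targets.}
We realize the universal cover of $N$ as the plane or a strip, so that
the maps in $\mathfrak f$ lift to
\[
 u=B+v,\qquad B\text{ real-linear},\quad v\text{ periodic}.
\]
This replaces the separate torus and cylinder models of \cite{JZ}.
Variations can be taken affine in this coordinate, so the estimates
for the exponential map and the approximation of test fields in
\cite[Appendix~A]{JZ} are not needed.

\emph{One period identity.}
If $\omega$ is the connection form of the coordinate frame, then
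$\int du\wedge u^*\omega=0$. This is observed for torus targets in
\cite{JZ}. In our coordinate it holds for every genus, and directly at
finite energy. It shows that the single condition $B\wedge\eta\neq0$
makes the constraints independent and forces rank two, which replaces
the approximation, Stokes, and degree lemmas
\cite[Lemmas~5.3--5.5]{JZ}.

\emph{No covering theorem.}
The integrating factor that defines the spinor also gives a formula
for the differential of any harmonic map, so we need no description of
the Dirac kernel. In nonzero degree, \cite[Section~7]{JZ} proves that
harmonic maps are coverings, using the Jacobian analysis of
Schoen--Yau \cite{SY}, and then computes $\eta$ along a path of
metrics. We only show that secants in one direction do not vanish.
Then $\eta=0$ follows by the secant homotopy that H.~Hopf used for the
rotation of tangents \cite{Hopf}.

Beyond uniformization and standard Sobolev and elliptic theory, we
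quote the regularity theorem for antisymmetric systems
\cite{Riviere,ST} and the strong maximum principle for minimal
surfaces. Both are also used in \cite{JZ}, and both are stated where
we apply them. No result of \cite{JZcurves,JZ} is assumed.

Section~\ref{sec:model} sets up the model, and
Section~\ref{sec:spinors} constructs the spinor.
Sections~\ref{sec:finite}--\ref{sec:min} solve the constrained
problem. Section~\ref{sec:harmonic} restricts the periods of harmonic
maps, and Section~\ref{sec:existence} proves Theorem~\ref{thm:main}.

\section{Conventions and the conformal target model}\label{sec:model}

\subsection{Source geometry and spin structures}

Hermitian products are linear in the first entry,
$R^N(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and for an orthonormal
frame $e_1,e_2$ of $M$,
\begin{equation}\label{eq:force}
 h(\cR(\phi,\Psi),V)=\frac12\sum_j
 \Rea\langle e_j\cdot R^N(V,d\phi(e_j))\Psi,\Psi\rangle .
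\end{equation}
A conformal change of $g$ preserves the energy and harmonicity of
maps. It also preserves \eqref{eq:DH}, once $\Psi$ is multiplied by a
positive function \cite{CJLW}. We may therefore assume that
$M=\C/\Lambda$ and $g=|dz|^2$, with $z=x^1+ix^2$.
The spin structure is then a homomorphism $\chi:\Lambda\to\{\pm1\}$,
and a spinor is a function $\xi:\C\to\C^2$ with
$\xi(z+\ell)=\chi(\ell)\xi(z)$. We take
\begin{equation}\label{eq:clifford}
 \partial_1\cdot=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
 \partial_2\cdot=\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad
 \D=2\begin{pmatrix}0&-\partial_z\\\partial_{\bar z}&0\end{pmatrix}.
\end{equation}
For a one-form $\alpha$, write $\alpha_j$, $\alpha_z$,
$\alpha_{\bar z}$ for its values on $\partial_j$, $\partial_z$,
$\partial_{\bar z}$. Constant one-forms are identified with
real-linear functions on $\C$.

\subsection{Homotopy classes}

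Let $w=y^1+iy^2$ be the coordinate on a second copy of $\C$.

\begin{lemma}[Conformal model]\label{lem:model}
There are a holomorphic universal covering $p:D\to N$, with $D=\C$ or
$D=\{|y^2|<\pi/2\}$, and a nonzero real-linear map $B:\C\to D$ with
the following properties. Let $\Gamma\subset\C$ be the discrete group
of deck transformations that are translations.
\begin{enumerate}
\item $B\Lambda\subset\Gamma$, and the $\Gamma$-translates of a
bounded set cover $D$. If $v$ is continuous and $\Lambda$-periodic and
$u=B+v$ takes values in $D$, then $p\circ u$ descends to a map in
$\mathfrak f$.
\item $p^*h=e^{2\sigma}|dw|^2$, where $\sigma\to\infty$ at
$\partial D$ and, with Euclidean derivatives,
\begin{equation}\label{eq:bounds}
 e^{-\sigma}\le C,\qquad |\nabla\sigma|\le Ce^{\sigma},\qquad
 |\nabla^2\sigma|\le Ce^{2\sigma}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
A map in $\mathfrak f$ induces a homomorphism from $\Lambda$ to the
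deck group, which is nontrivial because $N$ is aspherical.
If $N$ is a torus, then $N=\C/\Gamma$ conformally and $\sigma$ is
doubly periodic, so (ii) holds.

In higher genus, the image of $\Lambda$ is a nontrivial abelian
subgroup of a closed surface group. It is therefore generated by one
hyperbolic element \cite[Section~1.1]{FM}, which we normalize to be
$\zeta\mapsto e^L\zeta$ on the upper half-plane. The substitution
$\zeta=ie^w$ turns the half-plane into the strip, this element into
$w\mapsto w+L$, and the hyperbolic metric into $|dw|^2/\cos^2y^2$.
Thus $\sigma=\sigma_0-\log\cos y^2$, where $\sigma_0$ is lifted from
the compact surface $N$. The function $\sigma_0$ and its hyperbolic
gradient and Hessian are bounded, and the Christoffel symbols are
$O(1/\cos y^2)$. This gives (ii).

In both cases the homomorphism takes values in $\Gamma$. Let $B$ be
its real-linear extension. The chosen map lifts to a map of the form
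$B+v_0$ with $v_0$ periodic. Since $D$ is convex, linear interpolation
joins this lift equivariantly to any other $B+v$.
\end{proof}

Put $\rho=e^{-\sigma}$ on $D$ and $\rho=0$ outside $D$.
By (ii), $\rho$ is bounded and Lipschitz on $\C$, and $D=\{\rho>0\}$.

\subsection{Connection periods}

We also write $h$ and $K$ for their lifts to $D$. The frame
$P_k=\rho\,\partial_{y^k}$ is orthonormal and $\Gamma$-invariant. Its
connection form $\omega=\omega_1dy^1+\omega_2dy^2$, defined by
$\nabla P_1=\omega\otimes P_2$, equals $*d\sigma$. Hence
\begin{equation}\label{eq:omega}
 d\sigma+i\omega=2\sigma_w\,dw,\qquad d\omega=-K\vol_h,\qquad
 d\omega(V,X)=K\,h(V,JX),
\end{equation}
where $J$ is the positive rotation by a right angle. We represent the
vector $V^1P_1+V^2P_2$ by the complex number $V=V^1+iV^2$. Then $J$ is
multiplication by $i$, and $\nabla=d+i\omega$.

Fix a lattice $\Lambda'\supset\Lambda$ with $B\Lambda'\subset\Gamma$,
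and put $T=\C/\Lambda'$. It will be chosen in
Section~\ref{sec:existence}. Call $u:\C\to D$ \emph{admissible} if
$u-B$ is $\Lambda'$-periodic. A smooth admissible map induces a map
$\phi:M\to N$ in $\mathfrak f$. The forms
\[
 \theta=e^{\sigma(u)}du,\qquad A=u^*\omega
\]
descend to $T$, and $\theta$ is the differential of $u$ written in the
frame. Define
\[
 E(u)=\frac12\int_T|\theta|^2,\qquad
 \cP(u)=\frac1{|T|}\sum_j\Bigl(\int_TA_j\Bigr)dx^j .
\]
By \eqref{eq:bounds}, $|A|\le C|\theta|$, and so
\begin{equation}\label{eq:lower}
 |\cP(u)|^2\le CE(u)\le CE_g(\phi).
\end{equation}
Since the connection is torsion-free, the tension field is
\begin{equation}\label{eq:tension}
 \tau(u)=4(\partial_{\bar z}+iA_{\bar z})\theta_z
        =4(\partial_z+iA_z)\theta_{\bar z}.
\end{equation}

\section{Twisted spinors and the curvature force}\label{sec:spinors}

Let $u$ be smooth and admissible, and put $\eta=\cP(u)$. The Hodge
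decomposition on $T$ reads $A=\eta+da+*db$, with $a,b$ smooth and
real. Define an integrating factor on $\C$ by
\begin{equation}\label{eq:s}
 s(z)=\exp\bigl(i\eta(z)+ia(z)-b(z)\bigr).
\end{equation}
Both $s$ and $1/s$ are bounded. Since $(*db)_{\bar z}=ib_{\bar z}$,
we have
\begin{equation}\label{eq:factor}
 (\partial_{\bar z}-iA_{\bar z})s=0,\qquad
 (\partial_z-iA_z)(1/\bar s)=0,\qquad
 s(z+\ell)=e^{i\eta(\ell)}s(z)\quad(\ell\in\Lambda').
\end{equation}
The spinor below is the one used in \cite[Proposition~4.1]{JZ}.

\begin{proposition}[Construction of the spinor]\label{prop:spinor}
Suppose that $e^{i\eta(\ell)}=\chi(\ell)$ for all $\ell\in\Lambda$,
and that
\begin{equation}\label{eq:EL}
 \tau(u)=K(u)\,J\,du(\lambda)
\end{equation}
for a constant vector $\lambda\in\R^2$. Then there is a smooth
nowhere-zero $\Psi$ such that $(\phi,\Psi)$ solves \eqref{eq:DH}
on $M$.
\end{proposition}

\begin{proof}
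In the complexified bundle $\phi^*TN\otimes\C$, the section
$Z=(P_1+iP_2)\circ u$ satisfies $|Z|^2=2$ and $\nabla Z=-iA\otimes Z$.
Also $R^N(V,X)Z=-i\,d\omega(V,X)Z$. Set
\[
 \Psi=\xi\otimes Z,\qquad \xi=\binom{s}{c/\bar s},\qquad
 c=\frac{\lambda_2-i\lambda_1}2 .
\]
By \eqref{eq:clifford} and \eqref{eq:factor}, $\Psi$ is a nowhere-zero
twisted spinor on $M$ with $\D^\phi\Psi=0$.
The product of the first component of $\xi$ with the conjugate of the
second is the constant $\bar c$. Hence \eqref{eq:clifford} gives
$\langle\partial_j\cdot\xi,\xi\rangle=i\lambda_j$ for $j=1,2$.
By \eqref{eq:force} and \eqref{eq:omega},
\[
 h(\cR(\phi,\Psi),V)=\sum_j\lambda_j\,d\omega(V,du(\partial_j))
 =K(u)\,h(V,J\,du(\lambda))=h(\tau(u),V).\qedhere
\]
\end{proof}

\section{Finite-energy maps and the period identity}\label{sec:finite}

Let $\cB$ be the set of maps $u=B+v$ with $v\in H^1(T,\C)$ such that
$u\in D$ almost everywhere and $\theta\in L^2(T)$. The quantities $E$
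and $\cP$ are defined on $\cB$.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $u\in\cB$, and let $F\in C^1(D)$ be $\Gamma$-invariant with
$|\nabla F|\le Ce^\sigma$. Then $F(u)\in H^1(T)$ and
$d(F(u))=u^*dF$.
\end{lemma}

\begin{proof}
On almost every line parallel to a coordinate axis, $u$ is locally
absolutely continuous and lies in $D$ almost everywhere, and
$|\theta|$ is locally integrable. On any interval of such a line that
is mapped into $D$, we have $|(\sigma\circ u)'|\le C|\theta|$. Thus
$\sigma(u)$ stays bounded up to a finite endpoint, and the whole line
is mapped into $D$. So $F(u)$ is absolutely continuous along these
lines, and the chain rule holds there with derivative at most
$C|\theta|\in L^2$. Integration along the lines gives $F(u)\in L^2$,
and hence $F(u)\in H^1(T)$.
\end{proof}

By \eqref{eq:bounds}, the lemma applies to $\sigma$, $\rho$, and
$\rho\omega_k$. In the next lemma, $B$ is viewed as a constant complex
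one-form.

\begin{lemma}[Period identity]\label{lem:stokes}
If $u\in\cB$ and $B\wedge\cP(u)\neq0$, then $u^*(K\vol_h)$ is nonzero
on a set of positive measure.
\end{lemma}

\begin{proof}
For $f\in H^1(T)$, smoothing $f$ and $v$ shows that
$d(f\,du^k)=df\wedge du^k$ as distributions on $T$. In particular,
$\int_Tdf\wedge du^k=0$. By \eqref{eq:omega},
$dw\wedge\omega=i\,dw\wedge d\sigma$, and therefore
\begin{equation}\label{eq:stokes}
 \int_Tdu\wedge A=i\int_Tdu\wedge d(\sigma(u))=0 .
\end{equation}

Suppose that $u^*d\omega=-u^*(K\vol_h)$ vanishes almost everywhere.
Take $\gamma\in C_c^\infty(\R)$ equal to $1$ near $0$, and put
$\gamma_R=\gamma(\sigma/R)$. Lemma~\ref{lem:chain} applies to
$f=(\gamma_R\omega_k)(u)$, so
\[
 d\bigl(\gamma_R(u)A\bigr)=u^*d(\gamma_R\omega)
 =d(\gamma_R(u))\wedge A=O(|\theta|^2/R).
\]
Letting $R\to\infty$ shows that the $L^2$ form $A$ is closed. Hence
$\int_Tdv\wedge A=0$. Since $du=B+dv$, \eqref{eq:stokes} becomes
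$\int_TB\wedge A=0$, which says that $B\wedge\cP(u)=0$.
\end{proof}

\section{Constrained minimizers and regularity}\label{sec:min}

\subsection{First variations}

Let $\mathcal X=H^1(T,\C)\cap L^\infty(T,\C)$. For $u\in\cB$ and
$V\in\mathcal X$, put
\[
 u_V=u+\rho(u)V .
\]

\begin{lemma}[Affine variations]\label{lem:variation}
For $V$ near $0$ in any finite-dimensional subspace of $\mathcal X$,
we have $u_V\in\cB$, and $E(u_V)$ and $\cP(u_V)$ are $C^1$ functions
of $V$. Their derivatives at $0$ are
\begin{equation}\label{eq:first}
 \delta E(V)=\int_T\langle\theta,dV+iAV\rangle,\qquad
 \delta\cP(V)(\lambda)=\frac1{|T|}\int_TK(u)\,h(V,J\,du(\lambda)).
\end{equation}
\end{lemma}

\begin{proof}
Write $V=\sum t_\alpha V_\alpha$ in a basis, and put
$W_\alpha=\rho(u)V_\alpha$. By Lemma~\ref{lem:chain},
$W_\alpha\in H^1(T)$ and
\[
 |W_\alpha|\le C\rho(u),\qquad |du|+|dW_\alpha|\le C\rho(u)\,k,\qquad
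 k:=|\theta|+\sum_\alpha|dV_\alpha|\in L^2(T).
\]
As $\rho$ is Lipschitz, $\frac12\rho(u)\le\rho(u_V)\le\frac32\rho(u)$
for small $t$. At almost every point, the forms $e^{\sigma(u_V)}du_V$
and $u_V^*\omega$ are therefore smooth in $t$. By \eqref{eq:bounds},
they and their first $t$-derivatives are bounded by $Ck$. So
$u_V\in\cB$, and dominated convergence gives the $C^1$ dependence.

With $W=\rho(u)V$, pointwise differentiation at $0$ and
\eqref{eq:omega} give
\begin{equation}\label{eq:pointwise}
 \delta\theta=dV+iAV-i\,\omega(W)\,\theta,\qquad
 \delta A=d\bigl(\omega(W)\bigr)+d\omega(W,du).
\end{equation}
The last term of $\delta\theta$ is orthogonal to $\theta$. The
function $\omega(W)=\sum_k(\rho\omega_k)(u)V^k$ lies in $H^1(T)$, so
its differential has mean zero. This proves \eqref{eq:first}.
\end{proof}

\subsection{Existence and regularity}

\begin{proposition}[Smooth solutions with prescribed periods]\label{prop:min}
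Let $\eta$ be a constant real one-form with $B\wedge\eta\ne0$. Then
there is a smooth admissible map $u$ with $\cP(u)=\eta$ that solves
\eqref{eq:EL} for some $\lambda\in\R^2$ and satisfies
$u^*(K\vol_h)\not\equiv0$.
\end{proposition}

\begin{proof}
We minimize $E$ over $\{u\in\cB:\cP(u)=\eta\}$.

\emph{The constraint set is nonempty.}
Choose $w_0\in D$ with $K(w_0)\ne0$. Call a smooth map $\psi:\C\to D$
a \emph{bump} if it equals $w_0$ outside a compact subset of the open
unit disk. Let $m(\psi)$ be the covector with components
$\int_\C(\psi^*\omega)_j$. At a nonconstant bump with values in
$\{K\ne0\}$, formula \eqref{eq:pointwise} shows that $m$ has nonzero
derivative along some compactly supported variation. So we can fix a
bump with $m(\psi)\neq0$. Rotating the source rotates $m$, and
shrinking the disk to radius $r$ multiplies $m$ by $r$.

Interpolating between $B$ and $w_0$ with a cutoff, we obtain a smooth
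admissible map $u_0$ that equals $w_0$ on a small square $Q$. Put
$\mu=|T|(\eta-\cP(u_0))$; we may assume $\mu\ne0$. For large $n$, the
square contains $n^2$ disjoint disks of radius $|\mu|/(n^2|m(\psi)|)$.
Insert in each a rescaled copy of $\psi$, rotated so that it
contributes $\mu/n^2$, and extend equivariantly. The resulting map has
$\cP=\eta$.

\emph{Attainment of the minimum.}
Let $u_n=B+v_n$ be a minimizing sequence, with forms $\theta_n$ and
$A_n$. Then $du_n=\rho(u_n)\theta_n$ is bounded in $L^2$. After adding
elements of $\Gamma$, we may assume that the means of $v_n$ are
bounded. Along a subsequence, $v_n\to v$ weakly in $H^1$ and almost
everywhere, and $\theta_n\rightharpoonup\theta$ in $L^2$.
Put $u=B+v$. Since $\rho$ is bounded and continuous on $\C$, we get
$du=\rho(u)\theta$. The mean of $du$ is $B\neq0$, so $u\in D$ on a set
of positive measure.

Let $m_n$ be the mean of $\sigma(u_n)$. By Lemma~\ref{lem:chain} and
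the Poincar\'e inequality, $\sigma(u_n)-m_n$ is bounded in $H^1$. We
may thus assume that it has a finite limit almost everywhere. On the
set where $u\in D$, the sequence $\sigma(u_n)$ also converges, so
$m_n$ converges. Hence $\sigma(u_n)$ has a finite limit almost
everywhere, which means that $u\in D$ almost everywhere.

It follows that $u\in\cB$ and $E(u)\le\liminf E(u_n)$. Moreover,
$A_n=\sum_k(\rho\omega_k)(u_n)\theta_n^k$ converges weakly to $A$,
because $\rho\omega_k$ is bounded and continuous on $D$. So
$\cP(u)=\eta$, and $u$ is a minimizer.

\emph{The multiplier equation.}
By Lemma~\ref{lem:stokes}, $u^*(K\vol_h)\not\equiv0$. Consequently
$K(u)\,du(\lambda)\not\equiv0$ for every $\lambda\ne0$, and
\eqref{eq:first} shows that $\delta\cP:\mathcal X\to(\R^2)^*$ is onto.
Fix $V_1,V_2\in\mathcal X$ with independent images, and apply the
Lagrange rule on the span of $V_1$, $V_2$, and an arbitrary
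$V\in\mathcal X$. The multiplier is determined by $V_1,V_2$ alone, so
there is $\lambda\in\R^2$ with
\begin{equation}\label{eq:weak}
 \int_T\langle\theta,dV+iAV\rangle+K(u)\,h(V,J\,du(\lambda))=0
 \qquad\text{for all }V\in\mathcal X .
\end{equation}
This is the weak form of \eqref{eq:EL}.

\emph{Regularity.}
Embed $N$ isometrically in $\R^d$, let $\Pi$ be the orthogonal
projection onto its tangent planes, and put $U=p\circ u:T\to\R^d$.
The $\R^d$-valued functions $p$ and $dp(P_k)$ on $D$ are bounded.
They satisfy the hypotheses of Lemma~\ref{lem:chain}, since $|\omega|_h$
and the second fundamental form of $N$ are bounded. Thus $U\in H^1$,
and for every $\zeta\in C^\infty(T,\R^d)$ the frame components of
$\Pi(U)\zeta$ define an element $V\in\mathcal X$. For this $V$, the
Gauss formula turns \eqref{eq:weak} into
\[
 \int_T\langle dU,d(\Pi\zeta)\rangle+\langle G,\zeta\rangle=0,\qquad
 G:=K(U)\,J\,dU(\lambda)\in L^2 .
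\]
Differentiating $\Pi^2=\Pi$ gives $\Pi(\partial_j\Pi)\Pi=0$, so this
says that
\begin{equation}\label{eq:system}
 -\Delta U=\sum_j\Omega_j\,\partial_jU-G,\qquad
 \Omega_j=\Pi\,\partial_j\Pi-(\partial_j\Pi)\Pi\in L^2(T,\mathfrak{so}(d)).
\end{equation}
We use \cite[Theorem~1.1]{ST}, which extends Rivi\`ere's theorem
\cite{Riviere}: on a two-dimensional disk, an $H^1$ weak solution of
$-\Delta U=\Omega\cdot\nabla U+f$, with $\Omega\in L^2$ antisymmetric
and $f\in L^q$ for some $1<q<2$, belongs to $W^{2,q}_{\mathrm{loc}}$.
It follows that $dU\in L^r$ for all $r<\infty$. The right-hand side of
\eqref{eq:system} is a smooth function of $(U,dU)$ of at most
quadratic growth in $dU$. Hence $L^r$ and Schauder estimates \cite{GT}
show that $U$ is smooth.

Finally, $|\theta|=|dU|$ is bounded, so $u$ and $\sigma(u)$ are
Lipschitz. Thus $u$ is a continuous lift of $U$ with values in $D$,
and is smooth.
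\end{proof}

\section{Harmonic maps and connection periods}\label{sec:harmonic}

Part (i) below and the period statement in (ii) are due to Jost--Zhu
\cite[Corollary~4.3 and Theorem~1.3]{JZ}. Adding a real harmonic
component to make a harmonic map conformal is a classical device; see
for instance \cite{Schoen}. We use the strong maximum principle in the
following form \cite[Chapters~1 and~7]{CM}: if two embedded minimal
surfaces in a Riemannian three-manifold share an interior point, and
near that point one lies weakly on one side of the other, then they
coincide near the point.

\begin{proposition}[Periods of harmonic maps]\label{prop:harmonic}
Let $u$ be a smooth admissible harmonic map, and put $\eta=\cP(u)$.
\begin{enumerate}
\item $e^{i\eta(\ell)}=1$ for every $\ell\in\Lambda'$.
\item If $B$ is invertible, then $\eta=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{A formula for the differential.}
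By \eqref{eq:tension} and \eqref{eq:factor}, $s\theta_z$ is
holomorphic and $\theta_{\bar z}/\bar s$ is antiholomorphic on $\C$.
Both are bounded, so they equal constants $c_+$ and $c_-$. Thus
\begin{equation}\label{eq:formula}
 \theta=e^{-i(\eta(z)+a)}\bigl(c_+e^{b}\,dz+c_-e^{-b}\,d\bar z\bigr).
\end{equation}
The constants are not both zero, because $B\ne0$. Since $\theta$, $a$,
and $b$ are $\Lambda'$-periodic, (i) follows.

Now let $B$ be invertible, so that $D=\C$. If $c_+c_-=0$, then $u$ is
holomorphic or antiholomorphic with bounded derivative, and $du=B$.
Then $\theta_1$ has constant argument, and \eqref{eq:formula} forces
$\eta=0$. From now on assume $c_+c_-\neq0$.

\emph{Equal images have equal heights.}
Choose $\kappa\in\C$ with $\kappa^2=-c_+\overline{c_-}$, and put
$t(z)=2\Rea(\kappa z)$. By \eqref{eq:formula},
\[
 u^*h+dt^2=\bigl(|c_+|e^b+|c_-|e^{-b}\bigr)^2|dz|^2 .
\]
So $F=(u,t):\C\to(D,h)\times\R$ is a conformal harmonic immersion,
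hence minimal. We claim that
\begin{equation}\label{eq:heights}
 u(z)=u(z')\quad\Longrightarrow\quad t(z)=t(z').
\end{equation}
As $B$ is invertible and $u-B$ is bounded, $u(z)=u(z')$ implies
$|z-z'|\le C$. By periodicity, $t(z)-t(z')$ therefore attains a
maximum $H\ge0$ among such pairs. The set $S$ of points $z$ that are
the first entry of a maximizing pair is nonempty and closed.

To see that $S$ is open, take a maximizing pair $(z,z')$. Let $\Sigma$
be a small embedded piece of $F$ around $z$, dividing a neighborhood
$O$ of $F(z)$ into two sides. Let $\Sigma'\subset O$ be a small closed
disk of $F$ around $z'$, translated upward by $H$. It is minimal and
passes through $F(z)$. If $\Sigma'$ had points strictly on both sides
of $\Sigma$, so would a slightly higher translate. That translate
would then meet $\Sigma$, contradicting the maximality of $H$. By the
maximum principle, $\Sigma$ and $\Sigma'$ coincide near $F(z)$, and so
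$S$ contains a neighborhood of $z$.

Hence $S=\C$. Applying this first to $z$ and then to $z'$ produces a
pair with height difference $2H$. Thus $H=0$, which proves
\eqref{eq:heights}.

\emph{The secant homotopy.}
Put $\nu=(1+i)/\kappa$. Then $t(\nu)\ne0$ and
$c_+\overline{c_-}\nu^2=-2i$. The second relation says that $c_+\nu$
and $c_-\bar\nu$ are perpendicular in $\C$, so
$c_+\nu e^b+c_-\bar\nu e^{-b}$ stays in a fixed open quadrant. By
\eqref{eq:formula}, $du(\nu)$ is therefore a map $T\to\C\setminus\{0\}$
homotopic to $e^{-i\eta(z)}$. On the other hand, the secants
\[
 z\longmapsto\frac{u(z+r\nu)-u(z)}{r},\qquad 0<r<\infty,
\]
are defined on $T$ and have no zeros, by \eqref{eq:heights}. They
converge uniformly to $du(\nu)$ as $r\to0$, and to the constant
$B\nu\ne0$ as $r\to\infty$. So $e^{-i\eta(z)}$ is null-homotopic, that
is, $\eta=0$.
\end{proof}

\section{Coupled solutions}\label{sec:existence}

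\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose $\Lambda'$ and constant real one-forms $\eta_n$ with
$|\eta_n|\to\infty$ and $e^{i\eta_n}=\chi$ on $\Lambda$.

If $B$ is invertible, take $\Lambda'=\Lambda$ and any such sequence of
nonzero forms.

If $B$ has rank one, then $B\Lambda$ is infinite cyclic, so $\Lambda$
has a basis $\ell_1,\ell_2$ with $B\ell_1\neq0$ and $B\ell_2=0$. Take
$\Lambda'=\Z\ell_1+\Z\,\ell_2/2$, for which
$B\Lambda'=B\Lambda\subset\Gamma$. Define $\alpha_j\in\{\pi,2\pi\}$ by
$e^{i\alpha_j}=\chi(\ell_j)$, and set
\[
 \eta_n(\ell_1)=\alpha_1+2\pi n,\qquad \eta_n(\ell_2)=\alpha_2 .
\]

In both cases $B\wedge\eta_n\ne0$. Proposition~\ref{prop:min} gives
smooth admissible solutions $u_n$ of \eqref{eq:EL} with
$\cP(u_n)=\eta_n$, and they induce maps $\phi_n\in\mathfrak f$.
Proposition~\ref{prop:spinor} completes these to Dirac-harmonic pairs
with nowhere-zero spinors. By Proposition~\ref{prop:harmonic}, no
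$u_n$ is harmonic, since $\eta_n\ne0$ in the first case and
$e^{i\eta_n(\ell_2/2)}\ne1$ in the second. The smooth form
$\phi_n^*(K\vol_h)$ is nonzero on a nonempty open set, and there
$\rank d\phi_n=2$ and $K\circ\phi_n\neq0$. Finally, \eqref{eq:lower}
gives $E_g(\phi_n)\ge|\eta_n|^2/C\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG}
B.~Ammann and N.~Ginoux,
\emph{Dirac-harmonic maps from index theory},
Calc. Var. Partial Differential Equations \textbf{47} (2013), 739--762.

\bibitem{Bekesi}
B.~M.~B\'ek\'esi,
\emph{A note on coupled Dirac-harmonic maps},
arXiv:2610.10330, 2026.

\bibitem{CJLW}
Q.~Chen, J.~Jost, J.~Li, and G.~Wang,
\emph{Dirac-harmonic maps},
Math. Z. \textbf{254} (2006), 409--432.

\bibitem{CJSZ}
Q.~Chen, J.~Jost, L.~Sun, and M.~Zhu,
\emph{Dirac-harmonic maps between Riemann surfaces},
Asian J. Math. \textbf{23} (2019), 107--126.

\bibitem{CM}
T.~H.~Colding and W.~P.~Minicozzi II,
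\emph{A Course in Minimal Surfaces},
Graduate Studies in Mathematics, vol.~121,
American Mathematical Society, Providence, RI, 2011.

\bibitem{FM}
B.~Farb and D.~Margalit,
\emph{A Primer on Mapping Class Groups},
Princeton University Press, Princeton, NJ, 2012.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
Springer, Berlin, 2001.

\bibitem{Hopf}
H.~Hopf,
\emph{\"Uber die Drehung der Tangenten und Sehnen ebener Kurven},
Compositio Math. \textbf{2} (1935), 50--62.

\bibitem{JMZ}
J.~Jost, X.~Mo, and M.~Zhu,
\emph{Some explicit constructions of Dirac-harmonic maps},
J. Geom. Phys. \textbf{59} (2009), 1512--1527.

\bibitem{JZcurves}
J.~Jost and J.~Zhu,
\emph{Coupled Dirac-harmonic maps from closed spin tori},
arXiv:2610.09754, 2026.

\bibitem{JZ}
J.~Jost and J.~Zhu,
\emph{A complete existence criterion for coupled Dirac-harmonic maps
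from tori to surfaces},
arXiv:2611.38279, 2026.

\bibitem{Riviere}
T.~Rivi\`ere,
\emph{Conservation laws for conformally invariant variational problems},
Invent. Math. \textbf{168} (2007), 1--22.

\bibitem{Schoen}
R.~Schoen,
\emph{Analytic aspects of the harmonic map problem},
in: Seminar on Nonlinear Partial Differential Equations,
MSRI Publications, vol.~2, Springer, New York, 1984, 321--358.

\bibitem{SY}
R.~Schoen and S.-T.~Yau,
\emph{On univalent harmonic maps between surfaces},
Invent. Math. \textbf{44} (1978), 265--278.

\bibitem{ST}
B.~Sharp and P.~Topping,
\emph{Decay estimates for Rivi\`ere's equation, with applications
to regularity and compactness},
Trans. Amer. Math. Soc. \textbf{365} (2013), 2317--2339.

\bibitem{Yang}
L.~Yang,
\emph{A structure theorem of Dirac-harmonic maps between spheres},
Calc. Var. Partial Differential Equations \textbf{35} (2009), 409--420.

\end{thebibliography}
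\end{document}
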